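\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of Sodin's estimate for the average spectral measure of random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sodin showed that, in the bulk, the average spectral measure of a Bernoulli band matrix of width $W$
follows the semicircle law with error $O(1/W)$ at scales $\epsilon \geq W^{-0.99}$. We give a short,
self-contained proof, in which $0.99$ may be replaced by any exponent below $1$.
\end{abstract}

\section{Introduction}

Let $W \in \mathbb{N}$, and write $x \sim y$ for integers with $0 < |x-y| \leq W$. Consider the
real symmetric random operator on $\ell^2(\mathbb{Z})$ with entries
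\begin{equation}
H(x,y) =
    \begin{cases}
        \frac{\pm 1}{2\sqrt{2W-1}}, & x \sim y \\
        0, & \text{otherwise}~,
    \end{cases}
\end{equation}
one independent fair sign being drawn for each unordered pair $x \sim y$. We write $\langle\cdot\rangle$
for expectation. The function $\langle (H-\zeta)^{-1}(0,0) \rangle$ is the Stieltjes transform of the
average spectral measure of $H$, and its value at $\zeta = E_0 + i\epsilon$ describes this measure near
$E_0$ at scale $\epsilon$. We compare it with the Stieltjes transform of the semicircle density
$a_0(E) = \frac{2}{\pi}\sqrt{1-E^2}$ on $[-1,1]$.

\begin{thm*}
Let $0 < \delta \leq 1/2$ and $0 < \tau < 1$. There is a constant $C = C(\delta,\tau)$ such that, for all
$W \geq 1$, $|E_0| \leq 1-\delta$ and $\epsilon \geq W^{-1+\tau}$,
\begin{equation}\label{eq:main}
\left| \Big\langle (H - E_0 - i\epsilon)^{-1}(0,0) \Big\rangle
    - \int_{-1}^1 \frac{a_0(E)\,dE}{E - E_0 - i\epsilon} \right| \leq \frac{C}{W}~.
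\end{equation}
Consequently, $\left| \big\langle (H - E_0 - i\epsilon)^{-1}(0,0) \big\rangle \right| \leq C+2$.
\end{thm*}

Taking $\tau = 0.01$ and passing to imaginary parts gives the main theorem of Sodin \cite{So}. His
proof expands the measure in Chebyshev polynomials, sorts the resulting non-backtracking paths into
diagrams, and estimates each diagram in Fourier space. It also needs a specially designed entire
cut-off function, the enumeration of diagrams from \cite{FS}, and information on the spectral edge
from \cite{edge}.

Convergence at fixed $\epsilon$ is due to Bogachev, Molchanov, and Pastur \cite{BMP}. For finite band
matrices, the local semicircle laws of Erd\H{o}s, Yau, and Yin \cite{EYY} and of Erd\H{o}s, Knowles, Yau,
and Yin \cite{EKYY} reach the scales of the theorem. Their error is however at best $(W\epsilon)^{-1}$,
which is only $W^{-0.01}$ at Sodin's scale. For a special Gaussian ensemble, supersymmetric methods
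give the semicircle law even at $\epsilon = 0$; see \cite{SS,DLS}.

Our proof works directly with the resolvent. We define a sequence of numbers $M_1, M_2, \dots$,
the first of which is essentially the left-hand side of (\ref{eq:main}), and show that
\begin{equation}\label{eq:plan}
M_k \leq C_k W^{-k\tau/6} \qquad \text{and} \qquad M_k \leq C_k \left( M_{k+1} + 1/W \right)~.
\end{equation}
The first inequality gives $M_k = O(1/W)$ for a large fixed $k$, and the second carries this bound down
to $k=1$. Both rest on the same elementary stability lemma. Apart from calculus and linear algebra, the
only result we quote is Bonami's moment inequality for quadratic polynomials in random signs.

Several of the ideas are borrowed. The first inequality is a weak local law, and we prove it by the
Schur complement and continuity method of \cite{EYY,EKYY}, adapted to infinite volume. Approximate
integration by parts in a matrix entry comes from Khorunzhy, Khoruzhenko, and Pastur \cite{KKP}. The
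second inequality is closest to two works. Erd\H{o}s, Knowles, and Yau \cite{EKY} observed that a partial
average of a product of two resolvent entries satisfies a stable equation in their common index, and
is therefore smaller than the product itself. He and Knowles \cite{HK} proved mesoscopic regularity of
the density of states of Wigner matrices by iterating Schwinger--Dyson equations until the local law
controls the remainder. What we add is a small class of products on which such an iteration closes
up to $O(1/W)$, so that no expansion has to be written out, and a finite-range form of the stability
estimate, which handles infinite volume and loses no logarithm.

\vspace{2mm}\noindent
Section~\ref{s:prelim} defines $M_k$, and Section~\ref{s:aux} contains the stability lemma and Bonami's
inequality. The two halves of (\ref{eq:plan}) are proved in Sections~\ref{s:local} and~\ref{s:cycles}.
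We deduce the theorem in Section~\ref{s:pf}, and discuss the limits of the method in Section~\ref{s:rem}.

\section{Cycle products, and resolvent preliminaries}\label{s:prelim}

Fix $\delta$ and $\tau$. All constants may depend on these two numbers; any further dependence is shown
by a subscript. The left-hand side of (\ref{eq:main}) never exceeds $2/\epsilon \leq 2W$, so we may assume
that $W$ is larger than a constant.

Rescale $H$ by setting
\[ X = \alpha H~, \qquad \alpha = 2\sqrt{1 - \tfrac{1}{2W}}~, \]
so that the non-zero entries of $X$ are $\pm(2W)^{-1/2}$. Let $S$ be the averaging operator
\[ (Sf)(x) = \frac{1}{2W} \sum_{a \sim x} f(a)~. \]
The spectral parameter $z$ will always satisfy
\begin{equation}\label{eq:dom}
|\Re z| \leq 2 - 2\delta~, \qquad \eta := \Im z \geq W^{-1+\tau}~,
\end{equation}
and all estimates are uniform in such $z$. Put
\[ m = m(z) = \frac{1}{2\pi}\int_{-2}^2 \frac{\sqrt{4-t^2}}{t-z}\,dt~, \qquad
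   G = (X-z)^{-1}~, \qquad \Delta = G - mI~. \]
Recall that $z = -m - 1/m$ and $|m| < 1$. The matrices $G$ and $\Delta$ are symmetric and agree off the
diagonal. Their entries, which we write as $G_{xy}$ and $\Delta_{xy}$, are at most $2W$ in absolute value.

We need three identities. First, $XG = I + zG$ and $mz = -1-m^2$ give
\begin{equation}\label{eq:sd}
\Delta_{xy} = -m \sum_{a \sim x} X_{xa} G_{ay} - m^2 G_{xy}~.
\end{equation}
Second, if $\partial_{xa}$ is the derivative in the variable $X_{xa} = X_{ax}$, then
\begin{equation}\label{eq:der}
-\partial_{xa} G_{uv} = -\partial_{xa} \Delta_{uv} = G_{ux}G_{av} + G_{ua}G_{xv}~.
\end{equation}
Third, the resolvent $R$ at $z$ of any self-adjoint operator obeys $R - R^* = 2i\eta RR^*$, whence
Ward's identity
\begin{equation}\label{eq:ward}
\sum_b |R_{ab}|^2 = \frac{\Im R_{aa}}{\eta} \leq \frac{|R_{aa}|}{\eta}~.
\end{equation}

A {\em cycle product of degree $k$} is a product
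\[ \Phi = \Delta_{u_1 v_1} \Delta_{u_2 v_2} \cdots \Delta_{u_k v_k} \]
whose $2k$ indices consist of $k$ distinct sites of $\mathbb{Z}$, each appearing exactly twice. Thus the
cycle products of degree one and two are $\Delta_{xx}$, $\Delta_{xx}\Delta_{aa}$ and $\Delta_{xa}^2$,
with $a \neq x$. Define
\[ M_k = \sup \big\{ |\langle \Phi \rangle| \;:\; \text{$\Phi$ is a cycle product of degree $k$} \big\}~. \]

\section{Two auxiliary statements}\label{s:aux}

The bulk condition in (\ref{eq:dom}) enters only through the inequality
\begin{equation}\label{eq:bulk}
|1 + m^2| \leq 2 - 2\delta~.
\end{equation}
To check it, write $m = \rho e^{i\theta}$. Then $|\Re z| = (\rho + 1/\rho)|\cos\theta| \geq |1 + e^{2i\theta}|$.
Hence $1 + m^2 = (1-\rho^2) + \rho^2(1 + e^{2i\theta})$ is a convex combination of two numbers of modulus
at most $2-2\delta$.

The stability lemma exploits the overlap between $S$ and $S^2$, a device familiar from the zero--two
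law for Markov kernels \cite{OS}.

\begin{lemma}\label{l:stab}
For every $f : \mathbb{Z} \to \mathbb{C}$ and every $x \in \mathbb{Z}$,
\[ |f(x)| \leq \Big(1 - \frac{\delta}{4}\Big) \max_{|y-x| \leq 2W} |f(y)|
    + \frac32 \max_{|y-x| \leq W} \big|(f - m^2 Sf)(y)\big|~. \]
If $f$ is bounded, it follows that $\|f\|_\infty \leq \frac{6}{\delta}\, \|f - m^2 Sf\|_\infty$.
\end{lemma}

\begin{proof}
Two neighbouring sites have at least $W-1$ common neighbours. For $W \geq 2$ the matrix $S^2 - S/4$
therefore has non-negative entries; its rows sum to $3/4$. Consider
\[ A = m^2 S + m^4 S^2 = \tfrac34 m^2 S + \tfrac14 m^2 (1+m^2) S + m^4 \big(S^2 - \tfrac14 S\big)~. \]
By (\ref{eq:bulk}), $\sum_y |A_{xy}| \leq \frac34 + \frac14(2-2\delta) + \frac34 = 2 - \frac{\delta}{2}$.
It remains to evaluate at $x$ the identity
\[ f = \tfrac12 Af + \big(I + \tfrac12 m^2 S\big)(f - m^2 Sf)~. \qedhere \]
\end{proof}

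The next statement is classical; see \cite{Bo} or \cite[Theorem~9.21]{OD}. The case of complex
coefficients follows from the real one by the triangle inequality in $L_{p/2}$.

\begin{lemma}[Bonami]\label{l:bon}
If $Y$ is a polynomial of degree at most two in finitely many independent fair signs, then
$\langle |Y|^p \rangle^{1/p} \leq (p-1) \langle |Y|^2 \rangle^{1/2}$ for all $p \geq 2$.
\end{lemma}

\section{A weak local law}\label{s:local}

Set $\lambda = W^{-\tau/6}$, so that $1/(W\eta) \leq \lambda^6$. As $W$ is large, $2/W \leq \lambda \leq 1/2$.
We say that an event holds {\em with overwhelming probability} if, for every $D$, it fails with probability
at most $C_D W^{-D}$, uniformly in $z$ and in the sites involved. This property survives the
intersection of polynomially many (in $W$) events.

\begin{prop}\label{p:local}
For any $x,y \in \mathbb{Z}$, we have $|\Delta_{xy}| \leq \lambda$ with overwhelming probability.
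\end{prop}

Since $|\Delta_{xy}| \leq 2W$ always, the proposition implies the first half of (\ref{eq:plan}):
\begin{equation}\label{eq:apriori}
M_k \leq C_k \lambda^k~.
\end{equation}
For the same reason, any product of $k$ entries of $G$ and $\Delta$ has average $O_k(1)$.

\begin{proof}
{\em Removing one site.} Fix $x$. Let $R$ be the resolvent at $z$ of the restriction of $X$ to
$\mathbb{Z} \setminus \{x\}$. Let $h = (X_{ax})_{a \neq x}$, which is independent of $R$, and put $\psi = Rh$.
Schur's complement formula states that, for $y \neq x$,
\begin{equation}\label{eq:schur}
-\frac{1}{G_{xx}} = z + h^{T} R h~, \qquad G_{xy} = -G_{xx}\psi_y~, \qquad G_{yy} = R_{yy} + G_{xx}\psi_y^2~.
\end{equation}
Together with (\ref{eq:ward}), this gives
\begin{equation}\label{eq:rank}
\frac{1}{2W}\sum_{a \sim x} |G_{aa} - R_{aa}| = \frac{1}{2W}\sum_{a \sim x} \frac{|G_{xa}|^2}{|G_{xx}|}
    \leq \lambda^6~.
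\end{equation}
Put $Q = \sum_{a \neq b} h_a R_{ab} h_b$ and $r = \frac{1}{2W}\sum_{a \sim x}|R_{aa}|$. Averaging over $h$
alone and using (\ref{eq:ward}) again, we find
\[ \langle |Q|^2 \rangle_h \leq \frac{2}{(2W)^2}\sum_{a \sim x}\sum_b |R_{ab}|^2 \leq \lambda^6 r~, \qquad
   \langle |\psi_y|^2 \rangle_h \leq \lambda^6 |R_{yy}|~. \]
By Lemma~\ref{l:bon} and Markov's inequality, each of the bounds
\begin{equation}\label{eq:good}
|Q|^2 \leq \lambda^4 r~, \qquad |\psi_y|^2 \leq \lambda^4 |R_{yy}|
\end{equation}
fails with probability at most $(p\lambda)^p$ for every $p \geq 2$, and so holds with overwhelming
probability. Call the pair $(x,z)$ {\em good} if the first of these bounds holds.

Write $g(a) = \Delta_{aa}$. By (\ref{eq:rank}), $h^TRh = m + (Sg)(x) + \xi$ with $|\xi| \leq |Q| + \lambda^6$.
Since $z + m = -1/m$, the first formula in (\ref{eq:schur}) becomes $g(x) = mG_{xx}\big((Sg)(x) + \xi\big)$.
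Suppose that $(x,z)$ is good and that $|g| \leq 2\lambda$ on $[x-W, x+W]$. Then $|G_{aa}| \leq 2$ on this
interval, so $r \leq 3$ by (\ref{eq:rank}), and $|\xi| \leq 3\lambda^2$. Under these two assumptions, therefore,
\begin{equation}\label{eq:self}
\big|(g - m^2Sg)(x)\big| = \big| m\, g(x)\, (Sg)(x) + mG_{xx}\,\xi \big| \leq 10\lambda^2~.
\end{equation}

\vspace{1mm}\noindent
{\em Diagonal entries.} We descend towards $z$ in small steps, shrinking the spatial window at each step.
For $0 \leq j \leq J = W^4$, let $z_j = z + ijW^{-3}$, and let $g_j$ be the function $g$ at the parameter $z_j$.
With overwhelming probability, all the pairs $(x, z_j)$ with $|x| \leq 2WJ$ are good. On this event we
prove, by downward induction on $j$, that
\begin{equation}\label{eq:ind}
|g_j(x)| \leq \lambda \qquad \text{for } |x| \leq 2Wj~.
\end{equation}
For $j = J$ we have $\Im z_J \geq W$, so $|g_J| \leq 2/W \leq \lambda$. Assume (\ref{eq:ind}) for $j+1$.
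Since $|dg/dz| \leq 2/\eta^2 \leq 2W^2$,
\[ |g_j(x)| \leq \lambda + 2/W \leq 2\lambda \qquad \text{for } |x| \leq 2Wj + 2W~. \]
Hence $g_j$ satisfies (\ref{eq:self}) for $|x| \leq 2Wj + W$. For $|x| \leq 2Wj$, Lemma~\ref{l:stab} now gives
\[ |g_j(x)| \leq (1 - \delta/4)(\lambda + 2/W) + 15\lambda^2 \leq \lambda~, \]
because $W$ is large. This proves (\ref{eq:ind}), which for $j = 0$ reads $|\Delta_{00}| \leq \lambda$.
Translation invariance covers the other diagonal entries.

\vspace{1mm}\noindent
{\em Off-diagonal entries.} Let $y \neq x$. With overwhelming probability, $|G_{xx}|, |G_{yy}| \leq 2$
and (\ref{eq:good}) holds. The last formula in (\ref{eq:schur}) then yields
$|\psi_y|^2 \leq \lambda^4(2 + 2|\psi_y|^2)$. Thus $|\psi_y| \leq 2\lambda^2$, and
$|G_{xy}| \leq 4\lambda^2 \leq \lambda$ for large $W$.
\end{proof}

\section{Averages of cycle products}\label{s:cycles}

We turn to the second half of (\ref{eq:plan}).

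\begin{prop}\label{p:step}
For every $k \geq 1$, we have $M_k \leq C_k (M_{k+1} + 1/W)$.
\end{prop}

The proof takes one integration by parts. We state the formula now and verify it afterwards.

\begin{lemma}\label{l:ibp}
Let $F$ be a product of $k$ entries of $G$ and $\Delta$, and let $a \sim x$. Then
\[ \langle X_{xa} F \rangle = \frac{1}{2W} \langle \partial_{xa} F \rangle + O_k(W^{-2})~. \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:step}]
Take a cycle product $\Phi$ of degree $k$. Mark one of its sites, and let $T$ be the set of the other
$k-1$. For $x \notin T$, let $\Phi_x$ be the cycle product obtained by moving the marked site to $x$.
As $\Delta$ is symmetric, there are two possibilities:
\[ \text{(a)} \quad \Phi_x = \Delta_{xx} P~, \qquad\qquad
   \text{(b)} \quad \Phi_x = \Delta_{xy}\Delta_{xw} P \quad \text{with } y, w \in T~, \]
where all the indices of the product $P$ lie in $T$. In both cases $\Phi_x = \Delta_{xy}F$, with $y = x$
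and $F = P$ in case (a), and $F = \Delta_{xw}P$ in case (b).

Multiply (\ref{eq:sd}) by $F$, average, and apply Lemma~\ref{l:ibp} to each of the $2W$ products $G_{ay}F$.
The result is
\begin{equation}\label{eq:B}
\langle \Phi_x \rangle = \frac{m}{2W} \sum_{a \sim x} \langle B_a \rangle + O_k(1/W)~,
\end{equation}
where, by (\ref{eq:der}),
\[\begin{split}
B_a &= -\partial_{xa}(G_{ay}F) - mG_{xy}F \\
    &= \Delta_{aa}G_{xy}F + G_{ax}G_{ay}F - G_{ay}\,\partial_{xa}F~.
\end{split}\]
Each $\langle B_a \rangle$ is $O_k(1)$, so the sites $a \in T$ contribute $O_k(1/W)$ to (\ref{eq:B}).

Now let $a \sim x$ and $a \notin T$. The Leibniz rule and (\ref{eq:der}) turn $B_a$ into a sum of $2k$
products of $k+1$ factors. The indices of each product are those of $\Phi_x$ together with two copies
of the new site $a$. Such a product is a cycle product of degree $k+1$, unless one of its factors is a
diagonal entry of $G$.

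The entries of $G$ that occur are $G_{xy}$, $G_{ax}$, $G_{ay}$, and $G_{ux}$, $G_{ua}$ with $u$ an index
of $F$. Since $a \notin T \cup \{x\}$, the only diagonal one among them is $G_{xx}$, and it occurs exactly
once. In case (a) it occurs in the first product, $\Delta_{aa}G_{xx}P$. In case (b) it occurs in
$G_{ay}G_{xx}G_{aw}P$, which comes from differentiating $\Delta_{xw}$. Either way, the exceptional
product equals
\[ G_{xx}\Phi_a = m\Phi_a + \Delta_{xx}\Phi_a~, \]
and $\Delta_{xx}\Phi_a$ is again a cycle product of degree $k+1$. So $B_a - m\Phi_a$ is a sum of $2k$ cycle
products of degree $k+1$.

Put $f(x) = \langle \Phi_x \rangle$ for $x \notin T$. We have shown that, for such $x$,
\begin{equation}\label{eq:f}
\Big| f(x) - \frac{m^2}{2W} \sum_{a \sim x,\; a \notin T} f(a) \Big| \leq 2k M_{k+1} + \frac{C_k}{W}~.
\end{equation}
For $x \in T$, define $f(x)$ so that the left-hand side of (\ref{eq:f}) vanishes. Then
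$\|f\|_\infty \leq M_k \leq C_k$, so restoring the terms $a \in T$ to the sum costs $O_k(1/W)$. Therefore
\[ \|f - m^2Sf\|_\infty \leq 2kM_{k+1} + C_k/W~. \]
Lemma~\ref{l:stab} gives $|\langle \Phi \rangle| \leq \|f\|_\infty \leq C_k(M_{k+1} + 1/W)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ibp}]
Let $s = (2W)^{-1/2}$. For $|t| \leq s$, let $G(t)$ and $F(t)$ be obtained from $G$ and $F$ by replacing
$X_{xa} = X_{ax}$ with $t$. The average of $X_{xa}F - s^2\partial_{xa}F$ over the sign of $X_{xa}$ equals
\[ \frac{s}{2}\left[ \int_{-s}^{s} F'(t)\,dt - s\big(F'(s) + F'(-s)\big) \right]~. \]
By the error bound for the trapezoidal rule, this is at most $\frac13 s^4 \max_t |F'''(t)|$ in absolute value.
So it suffices to show that $\langle \max_t |F'''(t)| \rangle \leq C_k$.

Let $U$ consist of $x$, $a$, and the indices of $F$, and put $\Gamma(t) = \max_{u,v \in U}|G_{uv}(t)|$.
By (\ref{eq:der}), $|F'''(t)| \leq C_k(1 + \Gamma(t))^{k+3}$. By Proposition~\ref{p:local}, with overwhelming
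probability $|G_{uv}| \leq 2$ for all $u,v \in U$. On this event the resolvent identity
\[ G_{uv}(t) = G_{uv} - (t - X_{xa})\big(G_{ux}G_{av}(t) + G_{ua}G_{xv}(t)\big) \]
gives $\Gamma(t) \leq 2 + 8s\,\Gamma(t)$, hence $\Gamma(t) \leq 4$ for all $|t| \leq s$, as $W$ is large. Off this
event we use $\Gamma(t) \leq 1/\eta \leq W$.
\end{proof}

\section{Proof of Theorem}\label{s:pf}

Let $K = \lceil 6/\tau \rceil$. Then $\lambda^K \leq 1/W$, so $M_K \leq C/W$ by (\ref{eq:apriori}).
Applying Proposition~\ref{p:step} for $k = K-1, \dots, 1$, we get
\begin{equation}\label{eq:M1}
|\langle G_{00} \rangle - m(z)| \leq M_1 \leq C/W
\end{equation}
for all $z$ satisfying (\ref{eq:dom}).

It remains to undo the rescaling. Let $\zeta = E_0 + i\epsilon$. We have $1 \leq 2 - 1/W \leq \alpha \leq 2$, so
$\beta\zeta$ satisfies (\ref{eq:dom}) for every $\beta \in [\alpha, 2]$. Since
$(H-\zeta)^{-1} = \alpha(X - \alpha\zeta)^{-1}$, the bound (\ref{eq:M1}) gives
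\[ \big\langle (H-\zeta)^{-1}(0,0) \big\rangle = \alpha\, m(\alpha\zeta) + O(1/W)~. \]
The integral in (\ref{eq:main}) equals $2m(2\zeta)$. From $zm = -1-m^2$ and $m' = m^2/(1-m^2)$, and then from
(\ref{eq:bulk}), we obtain
\[ \left| \frac{d}{d\beta}\big(\beta\, m(\beta\zeta)\big) \right|
    = \frac{2|m|^3}{|1-m^2|} \leq \frac{2}{2 - |1+m^2|} \leq \frac{1}{\delta}~,
    \qquad m = m(\beta\zeta)~. \]
Hence $|\alpha\, m(\alpha\zeta) - 2m(2\zeta)| \leq 1/(\delta W)$, and (\ref{eq:main}) follows. The last assertion of
the theorem holds because $|2m(2\zeta)| \leq 2$.
\qed

\section{Two remarks}\label{s:rem}

{\bf i.} No power of $1/\eta$ appears in Proposition~\ref{p:step}, and this is why a crude local law is
enough to give the error $1/W$. It matters here that cycle products contain no complex conjugates. For
$\langle |G_{xy}|^2 \rangle$ the operator $I - m^2S$ would be replaced by $I - |m|^2S$, whose inverse has norm of
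order $1/\eta$ for small $\eta$, and Lemma~\ref{l:stab} would not apply.

\vspace{1mm}\noindent
{\bf ii.} The number of steps $K$, and with it the constant in (\ref{eq:main}), grows as $\tau \to 0$. Like
the argument of \cite{So}, ours says nothing about scales $\epsilon \leq 1/W$. Sodin also mentions, outside
the statement of his theorem, that his method can produce an approximation with exponentially small
error. We have not pursued that refinement.

\end{document}
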